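\documentclass{amsart}
\usepackage{amsmath,amssymb,tikz-cd}
\usepackage[margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{assumption}[subsubsection]{Assumption}
\newtheorem{remark}[subsubsection]{Remark}
\numberwithin{equation}{subsection}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\JW}{JW}
\DeclareMathOperator{\IC}{IC}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\ux}{\underline{x}}
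\newcommand{\uy}{\underline{y}}
\newcommand{\uz}{\underline{z}}
\newcommand{\ua}{\underline{a}}
\newcommand{\ub}{\underline{b}}
\renewcommand{\emptyset}{\varnothing}

\title{A short proof of the monodromic Abe theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Sandvik's theorem that the diagrammatic monodromic Hecke category is equivalent to the 2-category of monodromic Abe--Soergel bimodules. We show that a diagram never needs to be wider than its boundary, and deduce full faithfulness by a diagram chase. No light leaves, rank formulas or computer enumeration are needed. For trivial monodromy, this gives a new proof that the Elias--Williamson category is equivalent to Abe's category.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Hecke Categories}

Let $(W,S)$ be a Coxeter system with a realization $\fh$. Its Hecke algebra is categorified both by the diagrams of Elias and Williamson \cite{EW} and by Abe's version of Soergel bimodules. Abe proved that these two categories are equivalent \cite{Abe1,Abe2}. Following work of Lusztig and Yun \cite{LY}, Sandvik \cite{S} extended both constructions to 2-categories $\cD$ and $\cA$ whose objects form a right $W$-set $\fo$ of monodromy parameters. His first main theorem is that these too are equivalent.

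All the general proofs that we know use Libedinsky's light leaves \cite{Lib}. One shows that double leaves are a basis on the bimodule side, and separately that they span on the diagrammatic side. The second step is the long induction of \cite[\S7]{EW}. Sandvik observed that its dihedral case relies on results of \cite{E1} that require extra hypotheses, and replaced it by a direct case analysis \cite[\S6]{S}. He also used a computer to examine 292 labelings of the three-color relations.

\subsection{Main Results}

The definitions and the standing assumptions of \cite{S} are recalled in \S\ref{sec:cats}.

\begin{theorem}[Monodromic Abe theorem, {\cite[Theorem 1.5.1]{S}}]\label{thm:main}
Let $(W,S)$ be a Coxeter system, $\fo$ a right $W$-set, and $\fh$ a reflection-balanced reflection-stable Abe realization over an integral domain. Suppose that no standard parabolic subgroup of type $H_3$ fixes an element of $\fo$. Then there is an equivalence of 2-categories $\Upsilon:\cD\to\cA$ with $\Upsilon(s)=B_s$. It induces equivalences of additive hulls and of idempotent completions.
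\end{theorem}

The \emph{width} of a diagram is the largest number of strands on a horizontal line. The main step of our proof is the following statement.

\begin{theorem}\label{thm:width}
Every morphism of $\cD$ between words of length at most $n$ is a linear combination of diagrams of width at most $n$.
\end{theorem}

To prove it, we use two-color associativity to move $2m$-valent vertices off the rightmost strand. A local maximum of the width can then be lowered in one of three simple ways. Theorem \ref{thm:width} implies that closed diagrams are polynomials, and that diagrams with nonempty reduced boundary are combinations of diagrams with a boundary dot. These two facts start an induction which proves that $\Upsilon$ is full and faithful at the same time.

Besides standard facts on Coxeter groups, we quote two results: Tits' theorem on reduced words, and the \emph{existence} of the non-monodromic functor for finite groups of rank at most three. We use no basis or faithfulness theorem, even in the dihedral case.

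The second main theorem of \cite{S} compares $\cD$ with parity sheaves. Our induction also shows that the functor in that theorem is an equivalence (\S\ref{subsec:parity}). We do not revisit the construction of that functor.

\subsection{Earlier Work}

Induction on width, the division into positive and negative generators, and Lemmas \ref{lem:dots} and \ref{lem:rex} go back to \cite[\S7]{EW}. The induction in \S\ref{sec:ff} is modeled on the standard objects of \cite{ARV}, but needs no homotopy category. The isomorphisms in \S\ref{sec:functor} are the algebraic endoscopy of \cite{LY,S}, and the reduction of the exceptional relation to type $A_3$ is due to Sandvik. What we add is the reduction to three kinds of maxima, the direct comparison of morphism spaces, and a uniform check of the three-color relations.

\subsection{Organization}

In \S\ref{sec:cats} we recall the two categories. We prove Theorem \ref{thm:width} in \S\ref{sec:width} and full faithfulness in \S\ref{sec:ff}. The functor is constructed in \S\ref{sec:functor}, which is independent of the two sections before it.

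\section{Monodromic Hecke Categories}\label{sec:cats}

\subsection{Words and Realizations}

We write $|\ux|$ for the length of a word $\ux$ in $S$. A braid move of colors $s,t$, applied after a prefix with product $w$, is said to \emph{belong} to the parabolic subgroup $wW_{s,t}w^{-1}$.

For each $I\subset S$ with $|I|=3$ and $W_I$ finite, fix the \emph{Zamolodchikov cycle} used in \cite{EW,S}. It consists of two paths $Z_1,Z_2$ of braid moves between two reduced words for the longest element. Each path contains exactly one move belonging to each rank two parabolic subgroup of $W_I$.

\begin{theorem}[Tits]\label{thm:tits}
\leavevmode
\begin{enumerate}
\item Any two reduced words for an element are joined by braid moves. A non-reduced word is joined by braid moves to a word with two equal adjacent letters.
\item The cycles of braid moves among reduced words are generated by backtracks, squares of disjoint moves, and Zamolodchikov cycles applied to subwords.
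\end{enumerate}
\end{theorem}

See \cite[Theorem 3.3.1]{BB} for (1), and \cite[Theorem 2.17]{Ro}, \cite[Theorem 4.1.1]{GGM} and \cite[\S4.2]{EW} for (2).

Let $\fh$ be a Demazure surjective realization, with roots $\alpha_s$ and coroots $\alpha_s^\vee$. Put $R=\operatorname{Sym}(\fh^*)$ and $\partial_s(f)=(f-s(f))/\alpha_s$. Fix $\delta_s\in\fh^*$ with $\partial_s(\delta_s)=1$.

For $m=m_{s,t}<\infty$, form the two-colored quantum numbers in $x=-\langle\alpha_s^\vee,\alpha_t\rangle$ and $y=-\langle\alpha_t^\vee,\alpha_s\rangle$. We say that $\fh$ is a \emph{balanced Abe realization} of $W_{s,t}$ if $[m-1]_x=[m-1]_y=1$ and the quantum binomial coefficients $\genfrac{[}{]}{0pt}{}{m}{k}$ vanish in both colors for $0<k<m$.

Suppose this holds for all finite $W_{s,t}$. Write a reflection of a finite standard parabolic subgroup as $r=wsw^{-1}$ with $ws>w$, and put $\alpha_r=w\alpha_s$ and $\alpha_r^\vee=w\alpha_s^\vee$. These depend only on $r$. Indeed, $(w,s)$ extends to a reduced word for the longest element, and by balancedness a braid move preserves the root and coroot that a reduced word attaches to each reflection.

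\begin{assumption}\label{ass}
\leavevmode
\begin{enumerate}
\item With these roots, $\fh$ is a balanced Abe realization of every rank two reflection subgroup of every finite $W_{s,t}$, including $W_{s,t}$ itself.
\item No standard parabolic subgroup of type $H_3$ fixes an element of $\fo$.
\end{enumerate}
\end{assumption}

For a subgroup of index $d$ in (1), the numbers $x,y$ are replaced, up to order, by the twisted variables $[d+1]_x-[d-1]_x$ and $[d+1]_y-[d-1]_y$. Thus (1) spells out the condition ``reflection-balanced and reflection-stable'' of \cite{S}.

A word is always read starting from a label $\cL\in\fo$, which we suppress. The $i$-th letter of $(s_1,\dots,s_k)$ is \emph{real} if it fixes $\cL s_1\cdots s_{i-1}$, and \emph{virtual} otherwise.

\subsection{Bimodules}

Let $Q$ be the fraction field of $R$. We consider graded $R$-bimodules $M$ with a decomposition $M\otimes_RQ=\bigoplus_{w\in W}M^w$ such that $mf=w(f)m$ on $M^w$. Morphisms must preserve the decomposition. They may have any degree, and we omit grading shifts.

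The bimodule $R_w$ is $R$ with right action twisted by $w$, placed in component $w$. Hence
\begin{equation}\label{eq:schur}
\End(R)=R,\qquad \Hom(R_w,R)=0\quad\text{for }w\ne e.
\end{equation}
The bimodule $C_s=R\otimes_{R^s}R$ has components $e$ and $s$. It is a Frobenius algebra with structure maps
\begin{gather*}
\epsilon(f\otimes g)=fg,\qquad \eta(1)=\delta_s\otimes1-1\otimes s(\delta_s),\\
\mu(f\otimes g\otimes h)=f\partial_s(g)\otimes h,\qquad \nu(f\otimes g)=f\otimes1\otimes g.
\end{gather*}
The kernel of $\epsilon$ is generated by $\delta_s\otimes1-1\otimes\delta_s$. This gives an exact sequence, split as left and as right modules,
\begin{equation}\label{eq:ses}
0\longrightarrow R_s\longrightarrow C_s\overset{\epsilon}{\longrightarrow}R\longrightarrow0.
\end{equation}

Put $B_s=C_s$ for a real letter and $B_s=R_s$ for a virtual one. Let $B_{\ux}$ be the tensor product over the letters of $\ux$. The 2-category $\cA$ has object set $\fo$, and its 1-morphisms from $\cL$ to $\cL'$ are the $B_{\ux}$ with $\cL\ux=\cL'$.

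\subsection{Diagrams}

The 2-category $\cD$ has object set $\fo$ and words as 1-morphisms. Its 2-morphisms are linear combinations of planar diagrams with faces labeled by $\fo$, up to isotopy and the relations below. We write $\star$ for horizontal composition. The generators are:
\begin{itemize}
\item a \emph{box} $f:\emptyset\to\emptyset$ for each $f\in R$;
\item for real $s$, the \emph{dots} $\epsilon:s\to\emptyset$ and $\eta:\emptyset\to s$, and the vertices $\mu:ss\to s$ and $\nu:s\to ss$;
\item for virtual $s$, the cap $\cap:ss\to\emptyset$ and the cup $\cup:\emptyset\to ss$;
\item for $m=m_{s,t}<\infty$, the $2m$-valent vertices $\beta:\ua\to\ub$ and $\bar\beta:\ub\to\ua$, where $\ua=(s,t,\dots)$ and $\ub=(t,s,\dots)$ have length $m$.
\end{itemize}
Real caps and cups are the composites $\epsilon\mu$ and $\nu\eta$. The ring $R$ acts on morphism spaces by boxes in the leftmost face.

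\begin{definition}
A \emph{layer} is a morphism $\id_{\ux}\star g\star\id_{\uy}$ with $g$ a generator. It is \emph{positive} if $g\in\{\eta,\nu,\cup\}$, \emph{negative} if $g\in\{\epsilon,\mu,\cap\}$, and a \emph{braid layer} if $g$ is a $2m$-valent vertex. A \emph{rex move} is a composite of braid layers between reduced words.

The \emph{width} of a composite of layers is the largest length of a word occurring in it. A \emph{lower term} between words of length $n$ is a linear combination of composites of width $n$ that pass through a shorter word. We write $f\equiv g$ if $f-g$ is a lower term.
\end{definition}

\emph{One-color relations.} Boxes add and multiply. For real $s$, the maps $\epsilon,\eta,\mu,\nu$ form a Frobenius algebra, and
\[
\epsilon\eta=\alpha_s,\qquad \mu\nu=0,\qquad \id_s\star f=s(f)\star\id_s+\partial_s(f)\star\eta\epsilon .
\]
For virtual $s$, the maps $\cap$ and $\cup$ are mutually inverse and $\id_s\star f=s(f)\star\id_s$. The two rules for $\id_s\star f$ are called \emph{polynomial forcing}.

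\emph{Two-color relations.} Let $t^*$ be the last letter of $\ua$, so that $t\ua=\ub t^*$. The first letter of this word is real if and only if the last one is. Isotopy invariance of the $2m$-valent vertex says that
\begin{equation}\label{eq:rot}
(\cap\star\id)(\id_t\star\beta)=(\id\star\cap)(\bar\beta\star\id_{t^*}).
\end{equation}
When $t$ is real, two-color associativity reads
\begin{equation}\label{eq:assoc}
(\mu\star\id)(\id_t\star\beta)=\beta\,(\id\star\mu)(\bar\beta\star\id_{t^*}).
\end{equation}
The Elias--Jones--Wenzl relation is
\begin{equation}\label{eq:ejw}
\beta\bar\beta=\JW .
\end{equation}
All three are imposed for every labeling and both orders of the colors.

If $\ub$ has at most one real letter, then $\JW=\id$. Otherwise the reflections of $W_{s,t}$ fixing $\cL$ generate a dihedral group. Then $\JW$ is the Jones--Wenzl morphism of this group, with its strands drawn as real strands and with virtual strands, cups and caps filled in. In \S\ref{sec:width} and \S\ref{sec:ff} we use only that $\JW-\id$ is a combination of diagrams with no $2m$-valent vertex and with a dot on some bottom strand. This holds because every non-identity crossingless matching has a cap, which is drawn as a pitchfork.

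\emph{Three-color relations.} For each Zamolodchikov cycle and each labeling we impose $Z_1=Z_2$, with one exception. Suppose $W_I$ has type $B_3$, with $m_{s,t}=3$ and $m_{t,u}=4$, and that all $s$- and $t$-strands are real while all $u$-strands are virtual. Up to commuting $s$ and $u$, the two paths run from $stsutsutu$ to $utustusts$. Let $Z_2$ be the one whose first 6-valent vertex acts on the first three letters. The relation is then
\begin{equation}\label{eq:exc}
Z_1\circ(\JW\star\id)=(\id\star\JW)\circ Z_2,
\end{equation}
where each $\JW$ acts on a subword $sts$. In every case, therefore, the relation says that $Z_1-Z_2$ equals a specified lower term.

\begin{remark}\label{rem:choice}
In \cite{S} the exceptional lower term is drawn as two graphs, whereas we give it by a formula. Sections \ref{sec:width} and \ref{sec:ff} apply to \emph{any} lower terms for which the relations hold in $\cA$. All such choices therefore define the same 2-category, namely the span of diagrams modulo the kernel of $\Upsilon$. We verify \eqref{eq:exc} in \S\ref{sec:functor}. That the drawn graphs are another such choice is the calculation in \cite[\S A.2]{S}, which we do not repeat.

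Likewise, Assumption \ref{ass}(2) is used only in \S\ref{sec:functor}. For the $H_3$ relation, now known, see \cite{N,S2}.
\end{remark}

\section{Diagrams of Bounded Width}\label{sec:width}

Let $\cD_n$ be the linear subcategory on the words of length at most $n$ spanned by composites of width at most $n$. Define $\cD_n^1$ in the same way, but without braid layers.

We use only the one- and two-color relations and the congruences $Z_1\equiv Z_2$. These are stable under turning diagrams upside down; for the congruences, this follows from Lemma \ref{lem:rex}(1). Every argument below thus has an upside-down version, which we invoke ``by symmetry''.

\subsection{One-Color Calculus}

\begin{lemma}\label{lem:one}
\leavevmode
\begin{enumerate}
\item A box layer on a word of length $n$ is an $R$-linear combination of composites of dot layers of width at most $n$.
\item Let $s$ be real and write $\widehat f=\id_s\star f\star\id_s$. Then
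\begin{equation}\label{eq:split}
\id_{ss}=\nu\mu\,\widehat{\delta_s}-\widehat{s(\delta_s)}\,\nu\mu ,
\end{equation}
and $(\mu,\epsilon\star\id_s):ss\to s\oplus s$ is an isomorphism.
\item If a positive layer $p$ is followed by a negative layer $q$, and the word between them has length $n$, then $qp\in\cD_{n-1}^1$.
\item A diagram without $2m$-valent vertices between words of length at most $n$ lies in $\cD_n^1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Force the polynomial to the left.

(2) Draw $\nu\mu$ as a letter H and force $\delta_s$ across its bar. This gives \eqref{eq:split}. Forcing also gives $\mu\widehat{\delta_s}=s(\delta_s)\mu+\epsilon\star\id_s$, so \eqref{eq:split} provides a left inverse of $(\mu,\epsilon\star\id_s)$. There is a right inverse because the composite with $(\eta\star\id_s,\nu)$ is a unitriangular matrix.

(3) If the two generators share no strand, interchange them. Otherwise they combine to $\epsilon\eta=\alpha_s$, to $\mu\nu=0$, to $(\mu\star\id)(\id\star\nu)=\nu\mu$ or its mirror image, or to an identity. The identity cases are the unit, counit, zigzag and virtual circle relations.

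(4) Remove the boxes by (1). If the width exceeds $n$, each word of maximal length lies between a positive and a negative layer. Apply (3) and repeat.
\end{proof}

By (1), we may work $R$-linearly with composites that contain no boxes. We do so without further comment.

\subsection{Braid Layers}

\begin{lemma}\label{lem:dots}
Let $\varphi$ be a composite of braid layers between words of length $n$, and let $d$ be an $\epsilon$-layer on its target. Then $d\varphi=\sum_jf_jd_j$, where the $d_j$ are $\epsilon$-layers on the source and $f_j\in\cD_{n-1}$.
\end{lemma}

\begin{proof}
It suffices to treat a single braid layer. If the dot is not on a leg of the vertex, interchange them. So we may assume $\varphi=\beta$.

Precomposing \eqref{eq:assoc} with $\eta\star\id\star\eta$ and using \eqref{eq:ejw} gives
\[
\beta(\id\star\eta)=\JW(\eta\star\id).
\]
By rotation, a $2m$-valent vertex with a dot on any leg is a combination of diagrams without such vertices. Hence $d\beta\in\cD_m^1$ by Lemma \ref{lem:one}(4). In each term the first layer is negative, and it is a dot because $\ua$ has no equal adjacent letters. The rest of the term lies in $\cD_{m-1}^1$, again by Lemma \ref{lem:one}(4).
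\end{proof}

\begin{lemma}\label{lem:rex}
\leavevmode
\begin{enumerate}
\item Let $\varphi$ be a braid layer and $\bar\varphi$ the reverse layer. Then $\bar\varphi\varphi-\id$ is a lower term of the form $\sum_jf_jd_j$, with the $d_j$ being $\epsilon$-layers.
\item Two rex moves with the same source and target are congruent.
\item If $\ux$ is not reduced, then $\id_{\ux}\equiv0$. If $\ux$ is reduced with right descent $r$, then $\id_{\ux}\equiv\bar\varphi\varphi$ for a rex move $\varphi$ to a word ending in $r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from \eqref{eq:ejw}, with Lemma \ref{lem:one}(4) bounding the width. Lower terms form an ideal in $\cD_n$ and are preserved by adding identity strands. Modulo this ideal, braid layers are invertible by (1), disjoint ones commute, and Zamolodchikov cycles are trivial. Also $\id_{ss}\equiv0$, by \eqref{eq:split} or by $\id_{ss}=\cup\circ\cap$. Now (2) and (3) follow from Theorem \ref{thm:tits}.
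\end{proof}

\subsection{Clearing the Last Strand}

\begin{definition}
A layer $\id_{\ux}\star g\star\id_{\uy}$ with $g$ not a box is \emph{inner} if $\uy\neq\emptyset$. It is \emph{tame} if one of the following holds:
\begin{enumerate}
\item $g$ is a dot;
\item the layer is inner;
\item $\uy=\emptyset$, the word $\ux$ is reduced, and no color of $g$ is a right descent of $\ux$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:tame}
As an $R$-linear category, $\cD_n$ is generated by $\cD_{n-1}$ and the tame layers of width $n$.
\end{proposition}

\begin{proof}
Let $\cC$ be the subcategory they generate. It contains the box layers, by Lemma \ref{lem:one}(1). It also contains $f\star\id_{\uy}$ whenever $f\in\cD_k$ with $k<n$ and $k+|\uy|\le n$. It remains to treat a layer $\id_{\ux}\star g$ of width $n$ that is not tame. Note that $|\ux|\le n-2$.

By Lemma \ref{lem:rex}(3), we can write $\id_{\ux}=\sum_i a_ib_i$ in $\cD_{|\ux|}$, where $b_i:\ux\to\ux_i$ and each $\ux_i$ is either shorter than $\ux$ or ends in a color of $g$. Then
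\[
\id_{\ux}\star g=\sum_i(a_i\star\id)(\id_{\ux_i}\star g)(b_i\star\id).
\]
The outer factors lie in $\cC$. So does the middle factor when $\ux_i$ is shorter. We may therefore assume that $\ux=\uz r$ with $r$ a color of $g$.

\emph{Case 1: $g$ has one color.} By symmetry, take $g=\mu$ or $\cap$. Write $\id_{rr}=\sum_i a_i'b_i'$ in $\cD_2^1$, with each term factoring through a word of length at most one. Then
\[
\id_r\star g=\sum_i\big[(\id_r\star g)(a_i'\star\id_r)\big](b_i'\star\id_r).
\]
The bracket lies in $\cD_2$ by Lemma \ref{lem:one}(4). Now add $\id_{\uz}$ on the left, where $|\uz|=n-3$. The bracket then lies in $\cD_{n-1}$, and the other factor lies in $\cC$. Thus $\cC$ contains every one-color layer of width $n$.

\emph{Case 2: $g=\beta$.} By symmetry, take $r=t$, the first letter of the target $\ub$. If $t$ is virtual, then \eqref{eq:rot} gives
\[
\id_t\star\beta=(\cup\star\id)(\id\star\cap)(\bar\beta\star\id_{t^*}).
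\]
If $t$ is real, apply \eqref{eq:split} to the first two letters of $t\ub$. The box $\delta_t$ is to the left of $\beta$ and slides below it. Hence $\id_t\star\beta$ is built from boxes, from $\nu\star\id$, and from
\[
(\mu\star\id)(\id_t\star\beta)=\beta\,(\id\star\mu)(\bar\beta\star\id_{t^*}).
\]
In both cases, add $\id_{\uz}$ on the left. Every factor is then a box, a one-color layer, an inner layer, or a layer of width $n-1$. All of these lie in $\cC$.
\end{proof}

\subsection{Proof of the Width Theorem}

\begin{proof}[Proof of Theorem \ref{thm:width}]
Every diagram has finite width. It is therefore enough to show, by induction on $n\geq1$, that $\cD_{n-1}$ is a full subcategory of $\cD_n$.

A \emph{peak} is a composite $q\varphi p$ in which $p$ is a positive layer, $\varphi$ is a possibly empty composite of braid layers on words of length $n$, and $q$ is a negative layer. Take a morphism of $\cD_n$ between words of length less than $n$. Expand it by Proposition \ref{prop:tame}, and cut each term at its words of length less than $n$. The pieces lie in $\cD_{n-1}$ or are peaks made of tame layers. We show that such peaks lie in $\cD_{n-1}$.

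\emph{Case 1: $p$ or $q$ is a dot.} By symmetry, assume that $q$ is. By Lemma \ref{lem:dots}, the peak equals $\sum_jf_jd_jp$ with $f_j\in\cD_{n-1}$. Each $d_jp$ lies in $\cD_{n-1}$ by Lemma \ref{lem:one}(3).

\emph{Case 2: all layers are inner.} The peak is $f\star\id_s$, where $f\in\cD_{n-1}$ has source and target of length less than $n-1$. By induction, $f\in\cD_{n-2}$.

\emph{Case 3: neither case applies.} Since $q$ is not a dot, its source has two equal adjacent letters. So none of the words of length $n$ in the peak is reduced. A tame braid layer that is not inner has a reduced source, so all the braid layers are inner. Write $\varphi=\psi\star\id_s$.

One of $p,q$ is not inner, and by symmetry we assume that it is $q$. Then $q=\id_{\ux}\star g$ with $g\in\{\mu,\cap\}$ of color $s$, and $\ux s$ is reduced by tameness. Thus $\psi$ is a rex move with target $\ux s$. Its source is reduced and has no equal adjacent letters, so $p$ is not inner either. Hence $p=\id_{\ux'}\star g'$, where $g'\in\{\nu,\cup\}$ and $\psi:\ux's\to\ux s$.

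Choose a rex move $\chi:\ux'\to\ux$. By Lemma \ref{lem:rex}(2), $\psi=\chi\star\id_s+h$ with $h$ a lower term. The first summand contributes
\[
q(\chi\star\id_{ss})p=\chi\star(gg').
\]
This lies in $\cD_{n-1}$, since $gg'$ is either $\mu\nu=0$ or $\cap\circ\cup=\id$.

Each term of $h$ starts and ends at a reduced word and passes through a shorter word. So its first layer that is not a braid layer is a dot, and so is its last such layer. Cut the corresponding term of $q(h\star\id_s)p$ at its words of length less than $n$. The first and last peaks fall under Case 1, and all other peaks fall under Case 2.
\end{proof}

\begin{corollary}\label{cor:base}
\leavevmode
\begin{enumerate}
\item Every endomorphism of $\emptyset$ is a polynomial box.
\item If $\ux$ is reduced and nonempty, every morphism $\ux\to\emptyset$ has the form $\sum_jf_jd_j$, where the $d_j$ are $\epsilon$-layers on $\ux$.
\end{enumerate}
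\end{corollary}

\begin{proof}
Part (1) is Theorem \ref{thm:width} for $n=0$. For (2), take $n=|\ux|$. Each term begins with a rex move followed by a negative layer on a reduced word. That layer is a dot, and Lemma \ref{lem:dots} applies.
\end{proof}

\section{Full Faithfulness}\label{sec:ff}

In this section, $\Upsilon:\cD\to\cA$ is a 2-functor that sends $s$ to $B_s$, and sends boxes and $\epsilon$ to the corresponding bimodule maps.

\subsection{Killing Dots}

Let $K_s\subset B_s$ be $\ker\epsilon$ for a real letter, and all of $B_s$ for a virtual one. In both cases $K_s\cong R_s$. Let $K_{\ux}\subset B_{\ux}$ be the tensor product of these over the letters of $\ux$. Since \eqref{eq:ses} splits on both sides, $K_{\ux}$ is the common kernel of the $\epsilon$-layers on $\ux$. It is isomorphic to $R_w$, where $w$ is the product of $\ux$.

For words with $\cL\ux\,\uy=\cL$, define
\[
E(\ux,\uy)=\Hom_{\cD}(\ux\,\uy,\emptyset)\Big/\Big\langle f\circ(d\star\id_{\uy}) : d\text{ an $\epsilon$-layer on }\ux\Big\rangle .
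\]
Applying $\Upsilon$ and restricting gives a map
\[
\rho_{\ux,\uy}:E(\ux,\uy)\longrightarrow \Hom(K_{\ux}\otimes B_{\uy},R).
\]
Call $(\ux,\uy)$ \emph{good} if this map is bijective.

\begin{lemma}\label{lem:moves}
Let $\ux$ be a word and let $s$ be a letter placed after it.
\begin{enumerate}
\item Goodness of $(\ux,\uy)$ is unchanged by braid moves on $\ux$.
\item If $s$ is virtual and $(\ux s,\uy)$ is good, then $(\ux,s\uy)$ is good. If $s$ is real and both $(\ux,\uy)$ and $(\ux s,\uy)$ are good, then $(\ux,s\uy)$ is good.
\item If $s$ is virtual and $(\ux,\uy)$ is good, then $(\ux s,s\uy)$ is good. If $s$ is real and $(\ux,s\uy)$ is good, then $(\ux s,s\uy)$ is good.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Lemma \ref{lem:dots}, a braid layer $\ux\to\ux'$ induces maps $E(\ux',\uy)\to E(\ux,\uy)$ and $K_{\ux}\to K_{\ux'}$. They are compatible with $\rho$. By Lemma \ref{lem:rex}(1), the reverse layer induces their inverses.

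(2) For virtual $s$, the two maps $\rho$ coincide. For real $s$, there is a commutative diagram
\[
\begin{tikzcd}[column sep=small]
& E(\ux,\uy)\arrow[r,"\epsilon^*"]\arrow[d] & E(\ux,s\uy)\arrow[r]\arrow[d] & E(\ux s,\uy)\arrow[r]\arrow[d] & 0\\
0\arrow[r] & \Hom(K_{\ux}\otimes B_{\uy},R)\arrow[r,"\epsilon^*"] & \Hom(K_{\ux}\otimes B_{s\uy},R)\arrow[r] & \Hom(K_{\ux s}\otimes B_{\uy},R). &
\end{tikzcd}
\]
The top row is exact by definition, and the bottom row by \eqref{eq:ses}. The outer vertical maps are bijective, so the snake lemma shows that the middle one is too.

(3) For virtual $s$, use the isomorphism $\cap:ss\to\emptyset$. For real $s$, use the isomorphism $(\mu,\epsilon\star\id_s)$ of Lemma \ref{lem:one}(2), which commutes with the dots on $\ux$. It shows that precomposition with $\mu$ is a bijection $E(\ux,s\uy)\to E(\ux s,s\uy)$. It also shows that $\Upsilon(\mu)$ maps $K_s\otimes B_s=\ker(\epsilon\otimes\id)$ isomorphically onto $B_s$. These two isomorphisms are compatible with $\rho$.
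\end{proof}

\subsection{The Equivalence}

\begin{theorem}\label{thm:ff}
The 2-functor $\Upsilon$ is an equivalence.
\end{theorem}

\begin{proof}
We show by induction on $|\uy|$ that $(\ux,\uy)$ is good for all reduced $\ux$. For $\uy=\emptyset$, compare Corollary \ref{cor:base} with \eqref{eq:schur}. If $\ux\ne\emptyset$, both sides of $\rho$ vanish. If $\ux=\emptyset$, the boxes exhaust the source and map bijectively onto $R$.

Now consider $(\ux,s\uy)$. If $\ux s$ is reduced, apply Lemma \ref{lem:moves}(2). Otherwise, by Lemma \ref{lem:moves}(1), we may assume $\ux=\uz s$. For virtual $s$, apply (3) to the good pair $(\uz,\uy)$. For real $s$, apply (3) to $(\uz,s\uy)$, which is good by the case just treated.

Taking $\ux=\emptyset$, we see that $\Upsilon$ is bijective on every space $\Hom_{\cD}(\uy,\emptyset)$. Cups and caps identify $\Hom_{\cD}(\ux,\uy)$ with $\Hom_{\cD}(\ux\,\uy^{\mathrm{rev}},\emptyset)$, and their images do the same in $\cA$. So $\Upsilon$ is fully faithful on each morphism category. It is essentially surjective by the definition of $\cA$.
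\end{proof}

\subsection{Parity Sheaves}\label{subsec:parity}

This subsection is not needed for Theorem \ref{thm:main}. Let $G$, $\fh$ and $\fo$ be as in \cite[Theorem 1.5.2]{S}. Let $\cE_{\ux}$ be the monodromic Bott--Samelson parity complexes, and let $\Hom^\bullet$ denote morphisms of all degrees. We use the following basic facts from \cite{LY,S0}.
\begin{enumerate}
\item[(a)] For real $s$, there is a distinguished triangle $\Delta_s\to\cE_s\overset{\epsilon_s}{\to}\IC_e[1]\to$. For virtual $s$, we have $\Delta_s\cong\cE_s$.
\item[(b)] For a reduced word $\ux$ of $w$, let $\Delta_{\ux}$ be the convolution of the $\Delta_s$ over its letters. Then $\Delta_{\ux}\to\cE_{\ux}$ is the adjunction map $j_{w!}j_w^*\cE_{\ux}\to\cE_{\ux}$, where $j_w$ is the inclusion of the Bruhat stratum of $w$.
\item[(c)] We have $\End^\bullet(\IC_e)=R$, and $\Hom^\bullet(\Delta_{\ux},\IC_e)=0$ for nonempty reduced $\ux$.
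\end{enumerate}

\begin{proposition}
Any degree-preserving 2-functor from $\cD$ to Bott--Samelson parity complexes that sends $s$ to $\cE_s$, $\epsilon$ to $\epsilon_s$, and a box $f$ to $f\in\End^\bullet(\IC_e)$ is an equivalence.
\end{proposition}

\begin{proof}
Repeat the argument for reduced $\ux$, taking $\Hom^\bullet(\Delta_{\ux}\star\cE_{\uy},\IC_e)$ as the target of $\rho$. The map $\rho$ is defined by (a), and the base of the induction is (c).

In Lemma \ref{lem:moves}(1), a braid layer induces a map $\Delta_{\ux}\to\Delta_{\ux'}$ by (b). It is invertible because dots vanish on $\Delta_{\ux}$ and $\Delta_{\ux'}$. In (2), the bottom row is part of a long exact sequence. Its right-hand map is onto in all degrees, by the top row and goodness of $(\ux s,\uy)$, so its left-hand map is injective. In (3), the object $\Delta_s\star\cE_s$ is the fiber of the split epimorphism $\epsilon_s\star\id$, so $\mu$ maps it isomorphically to a shift of $\cE_s$.
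\end{proof}

\section{Constructing the Functor}\label{sec:functor}

We send boxes and real one-color generators to the corresponding bimodule maps. Virtual caps and cups go to the isomorphisms between $R_s\otimes R_s$ and $R$ that match $1\otimes1$ with $1$. For the rest we use the non-monodromic functor in small rank.

\begin{theorem}[{\cite{EW2,Abe2,H}}]\label{thm:input}
Let $(W',S')$ be a finite Coxeter system of rank at most three, not of type $H_3$, with a Demazure surjective balanced Abe realization. There is a monoidal functor from its Elias--Williamson category to Abe's category that is given on one-color generators by the maps above. The images of the two-color generators are given by formulas in the roots, and so are natural in the realization.
\end{theorem}

Here \cite{H} provides the Jones--Wenzl projectors, \cite{EW2} checks the relations after localization, and \cite[Theorem 3.9]{Abe2} shows that the localized maps preserve the bimodules.

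\subsection{Removing Virtual Strands}

Fix $\cL\in\fo$ and $I\subset S$ with $|I|\le3$ and $W_I$ finite. View $W_I$ as a real reflection group, and identify its elements with its chambers. Let $W'$ be generated by the reflections of $W_I$ that fix $\cL$. Let $C'$ be the chamber of $W'$ containing the identity chamber, and let $S'$ be the set of reflections in its walls.

Let $\ux=(s_1,\dots,s_k)$ be a word in $I$, and let $c_i$ be the product of the virtual letters among the first $i$. By induction, $s_1\cdots s_i\in W'c_i$ and the chamber $c_i$ lies in $C'$. Indeed, $s_{i+1}$ is real exactly when $r=c_is_{i+1}c_i^{-1}$ lies in $W'$. If it is virtual, the chamber $c_is_{i+1}$ is still in $C'$. If it is real, then $r\in S'$ and $\alpha_r=c_i\alpha_{s_{i+1}}$.

The reflections $r$ attached to the real letters form a word $\ux'$ in $S'$. This word describes the gallery $\ux$ in the coarser arrangement of $W'$. The isomorphisms
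\[
R_c\otimes R_s\cong R_{cs},\qquad R_c\otimes C_s\cong C_{csc^{-1}}\otimes R_c
\]
that preserve $1\otimes\dots\otimes1$ combine to give
\[
\theta_{\ux}:B_{\ux}\overset{\sim}{\longrightarrow}C_{\ux'}\otimes R_{c_k},
\]
where $C_{\ux'}$ is the tensor product of the $C_r$ over the letters of $\ux'$. Under $\theta$, virtual cups and caps become identities and a box $f$ becomes $c_i(f)$. A real one-color layer becomes the same layer in the color $r$, because $\alpha_r=c_i\alpha_{s_{i+1}}$.

A braid move after $i$ letters turns around a codimension two face of the chamber $c_i$. This face lies in the closure of $C'$. Its stabilizer in $W'$ is therefore a standard parabolic subgroup $W''$ of rank at most two. The two sides of the move induce the reduced words for the longest element of $W''$. Thus $\ux'$ changes by a braid move if $W''$ has rank two, and is unchanged otherwise.

Every rank two standard parabolic subgroup of $W'$ arises in this way. With its roots, it is the $c_i$-conjugate of a reflection subgroup of some $W_{s,t}$. By Assumption \ref{ass}, Theorem \ref{thm:input} applies to $W'$.

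To define $\Upsilon(\beta)$, take $I=\{s,t\}$. If $W'$ has rank two, let $\Upsilon(\beta)$ correspond under $\theta$ to the two-color generator for $W'$, tensored with the identity of $R_{c_m}$. Otherwise let it correspond to the identity. By naturality, for any $I$, the map $\theta$ turns a braid layer into the braid layer of $W''$ when $W''$ has rank two, and into the identity otherwise.

\subsection{Verifying Relations}

\begin{proposition}\label{prop:functor}
These assignments define a 2-functor $\Upsilon:\cD\to\cA$.
\end{proposition}

\begin{proof}
Each relation involves only the colors of one set $I$ as above. We apply $\theta$ and use Theorem \ref{thm:input}.

\emph{One color.} The real relations, including the isotopy relations, become the same relations for $W'$. The virtual ones are immediate.

\emph{Two colors.} Suppose $W'$ has rank two. If $t$ is real, then \eqref{eq:rot} and \eqref{eq:assoc} become the same relations for $W'$. If $t$ is virtual, both sides of \eqref{eq:rot} become the same two-color generator. By the definition of $\JW$, relation \eqref{eq:ejw} becomes the same relation for $W'$.

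If $W'$ has rank at most one, then $\beta$, $\bar\beta$ and $\JW$ become identities. The two sides of each relation become the same cap, the same $\mu$, or the identity.

\emph{Three colors.} The paths $Z_1,Z_2$ become rex moves $Z_1',Z_2'$ for $W'$ with the same source and target. Every codimension two flat of $W'$ is a flat of $W_I$. So each $Z_i'$ contains exactly one move belonging to each rank two parabolic subgroup of $W'$. There are four cases.

(i) If $W'$ has rank at most two, then $Z_1'$ and $Z_2'$ are the same vertex or are both the identity.

(ii) Suppose $W'$ has type $A_1\times I_2(v)$. Each $Z_i'$ consists of one $2v$-valent vertex and some crossings with the $A_1$ strand. Crossings are invertible, and the three-color relation for $W'$ slides the $A_1$ strand across the vertex. Hence $Z_1'=Z_2'$.

(iii) If $W'=W_I$, all strands are real and the relation is the non-monodromic one.

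(iv) Otherwise $W'$ is a proper irreducible reflection subgroup of rank three. It has type $A_3$ or $B_3$, and so contains an element of order four, which $H_3$ does not. Thus $W_I$ has type $B_3$ and $W'$ has type $A_3$. The six reflections of $W'$ are conjugate, so they are the conjugates of $s$ and $t$. This is the exceptional labeling.

Number the generators $utu,s,t$ of $W'$ as $1,2,3$. The words $stsutsutu$ and $utustusts$ become $232123$ and $123212$. Up to commutations, which are invertible, the reduced words for the longest element of $W'$ form an octagon:
\[
\begin{tikzcd}[column sep=small]
232123\arrow[r,dash]\arrow[d,"f"'] & 231213\arrow[r,dash] & 212321\arrow[r,dash] & 121321\arrow[d,"g"]\\
323123\arrow[r,dash] & 321232\arrow[r,dash] & 312132\arrow[r,dash] & 123212.
\end{tikzcd}
\]
Let $p$ and $q$ be the top and bottom rows, read from left to right. The paths $Z_1'$ and $Z_2'$ leave $232123$ along different edges. Neither backtracks, since no parabolic subgroup is used twice. Hence $Z_1'=gp$ and $Z_2'=qf$.

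The $A_3$ relation equates the two halves of the octagon from $323123$ to $121321$ (see also \cite{E2}). It reads $p\bar f=\bar gq$. Therefore
\[
Z_1'\circ\bar ff=g\,p\bar f\,f=g\,\bar gq\,f=g\bar g\circ Z_2'.
\]
By \eqref{eq:ejw}, $\bar ff=\JW\star\id$ and $g\bar g=\id\star\JW$. This is \eqref{eq:exc}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The 2-functor exists by Proposition \ref{prop:functor} and is an equivalence by Theorem \ref{thm:ff}. It preserves degrees, so it induces equivalences after adding grading shifts, direct sums and direct summands.
\end{proof}

\end{document}
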